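\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ev}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
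\newtheorem*{remark*}{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[K\"ahler manifolds with $(2n-2)$-positive curvature operator]{An optimal curvature condition for K\"ahler manifolds to be Fano with $b_2=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed K\"ahler manifold of complex dimension $n$ with $(2n-2)$-positive K\"ahler curvature operator is a Fano manifold with $b_2=1$. The constant $2n-2$ is optimal, whereas the Bochner formula for $(1,1)$-forms reaches only $n$. We also bound the Weitzenb\"ock curvature term, in all degrees, by three times the sum of the negative eigenvalues of the K\"ahler curvature operator. This gives vanishing theorems for primitive $(p,q)$-forms under conditions of the order conjectured by Wink.
\end{abstract}

\maketitle

\section*{Introduction}

By the theorems of Mori \cite{Mori} and Siu--Yau \cite{SiuYau}, positive bisectional curvature characterizes $\CP^n$ among closed K\"ahler manifolds. Chen \cite{Chen} and Gu--Zhang \cite{GuZhang} extended this to positive orthogonal bisectional curvature. It is natural to ask how much negative curvature one can allow before the basic features of $\CP^n$ are lost.

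A convenient scale is provided by the eigenvalues $\lambda_1 \leq \ldots \leq \lambda_{n^2}$ of the K\"ahler curvature operator $\mathcal{R} \colon \Lambda^{1,1}_{\R}TM \to \Lambda^{1,1}_{\R}TM$. One says that $\mathcal{R}$ is $k$-positive if
\begin{align*}
\sigma_k = \lambda_1 + \ldots + \lambda_{\floor{k}} + (k-\floor{k})\lambda_{\floor{k}+1} > 0,
\end{align*}
and $k$-nonnegative if $\sigma_k \geq 0$. These conditions become weaker as $k$ grows. For $k=2$ the orthogonal bisectional curvature is positive. For $k=n$ the Ricci curvature is positive, and Petersen--Wink \cite{PW} proved that $b_2=1$. They also showed that primitive harmonic $(p,q)$-forms vanish for $k = n+1-\frac{p^2+q^2}{p+q}$. For the Calabi curvature operator, see \cite{BNPSW}.

In \cite{Wink}, Wink improved the condition for $(n-1,1)$-forms to one that is quadratic in $n$. With
\begin{align*}
C_{p,q} = (p+q)(n+1)-2pq,
\end{align*}
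he conjectured that for $p,q \geq 1$ primitive harmonic $(p,q)$-forms vanish as soon as $k = \frac{1}{2}(C_{p,q}-\delta_{|p-q|,1})$, and hence that $n$-positivity forces the real cohomology of $\CP^n$. The bottleneck in this conjecture is $b_2$, since $k=n$ is exactly the limit of the Bochner formula on $(1,1)$-forms.

Our main theorem shows that the true threshold for $b_2$ is almost twice as large, and determines it in every dimension.

\begin{maintheorem}
\label{TheoremFano}
Let $(M,g)$ be a closed connected K\"ahler manifold of complex dimension $n \geq 2$. If the K\"ahler curvature operator is $(2n-2)$-positive, then $M$ is a Fano manifold with $b_2(M)=1$.
\end{maintheorem}

The product $\CP^1 \times \CP^{n-1}$ is $k$-positive for every $k>2n-2$, so the constant cannot be improved. For $n \geq 3$, neither conclusion of Theorem \ref{TheoremFano} has a pointwise explanation: the hypothesis allows negative Ricci curvature as well as a negative Weitzenb\"ock term on $(1,1)$-forms, see Examples \ref{ExampleBochner} and \ref{ExampleRicci}.

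The closest earlier work is that of Ni--Wang--Zheng \cite{NWZ} on positive orthogonal Ricci curvature, a condition implied by $(2n-2)$-positivity. They exclude maps onto curves and contractions of divisors to points, and apply Mori theory in dimensions three and four. Their results contain Theorem \ref{TheoremFano} for $n=3$, and for $n=4$ they leave only $\CP^2 \times \CP^2$ to be ruled out. Their condition does not imply $b_2=1$ for $n \geq 4$.

Our second result concerns forms of higher degree.

\begin{maintheorem}
\label{TheoremVanishing}
Let $(M,g)$ be a closed K\"ahler manifold of complex dimension $n$, let $p+q \leq n$, and suppose that $k = \frac{1}{3}C_{p,q}-n$ is at least $1$.
\begin{enumerate}
\item If $\mathcal{R}$ is $k$-positive, then every primitive harmonic $(p,q)$-form vanishes.
\item If $\mathcal{R}$ is $k$-nonnegative, then every primitive harmonic $(p,q)$-form is parallel.
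\end{enumerate}
\end{maintheorem}

For example, $\frac{n(n-4)}{6}$-positivity suffices for all primitive forms of middle degree. Together, the two theorems control all but boundedly many degrees at the optimal threshold.

\begin{corollary*}
If $n \geq 34$ and $\mathcal{R}$ is $(2n-2)$-positive, then the primitive cohomology of $M$ in positive degree is contained in the bidegrees $(p,q)$ with $p,q \geq 1$ and $3 \leq p+q \leq 9$.
\end{corollary*}

\begin{remark*}
We do not prove Wink's conjectures in full. Theorem \ref{TheoremVanishing} has the factor $\frac{1}{3}$ in place of $\frac{1}{2}$ and loses the term $n$. We also do not decide whether the groups left over in the Corollary vanish.
\end{remark*}

Theorem \ref{TheoremFano} follows from Mori's contraction theorem and the following obstruction, which makes no assumption on the singularities of the fiber. It is sharp for every $m$, as $\CP^m \times \CP^{n-m}$ shows.

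\begin{maintheorem}
\label{TheoremFibers}
Let $(M,g)$ be a closed connected K\"ahler manifold of complex dimension $n$ with $h^{2,0}(M)=0$. Suppose that a holomorphic map from $M$ to a projective variety has a fiber of dimension $m$, where $1 \leq m \leq n-1$. Then $\mathcal{R}$ fails to be $2m(n-m)$-positive at some point of this fiber.
\end{maintheorem}

Theorem \ref{TheoremVanishing} rests on an algebraic estimate which is independent of the degree and of the dimension. Write $\mathcal{R} = \mathcal{R}_+ - \mathcal{R}_-$ for the decomposition into positive and negative parts. Following \cite{Wink}, let $\mathcal{A}_{\varphi}$ be the operator on $\Lambda^{1,1}_{\R}V \cong \mathfrak{u}(V)$ with quadratic form $\Xi \mapsto |\Xi\varphi|^2$, and let $\hat{\eta}$ be the operator induced by a real $(2,2)$-form $\eta$.

\begin{maintheorem}
\label{TheoremWeitzenboeck}
For every algebraic K\"ahler curvature operator $\mathcal{R}$ and every complex form $\varphi$,
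\begin{align*}
g(\Ric_L(\varphi),\overline{\varphi}) \geq -3 \Tr(\mathcal{R}_-) |\varphi|^2.
\end{align*}
Equivalently, for every $\varphi$ there is $\eta \in \Lambda^{2,2}_{\R}V^*$ with $0 \leq \mathcal{A}_{\varphi}+\hat{\eta} \leq 3|\varphi|^2 \id$.
\end{maintheorem}

The estimate in \cite{PW} has the constant $p+q$. The best constant is at least $2$, which is the value conjectured in the Riemannian setting in \cite{WinkThorpe}. \vspace{2mm}

We now describe the proofs. Positivity of $2m(n-m)$ eigenvalues forces the normal bundle of every $m$-dimensional subvariety to have positive degree. For a component of a fiber we show that this degree is nonpositive. If the fiber is not reduced, the normal bundle may well have positive subbundles. We therefore cut down to a curve and compare two estimates for the Euler characteristics of its infinitesimal neighborhoods. For related results on exceptional curves, see \cite{Ando}.

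For Theorem \ref{TheoremWeitzenboeck} we do not construct $\eta$. Instead we consider a pair $(\mathcal{R},\varphi)$ that violates the estimate as much as possible, and play three inequalities against each other. The first uses that the anticommutator of two cubic expressions in Clifford generators has degree four. We learned this device from Christiansen \cite{Christiansen}; it also underlies Erdahl's representability conditions \cite{Erdahl}. The second is the double commutator inequality for a lowest eigenvector, as in Thouless' stability condition \cite{Thouless}. The third comes from extremality in $\mathcal{R}$.

\section{Preliminaries}

Let $(V,g,J)$ be a Hermitian vector space of complex dimension $n$. Let $Z_1, \ldots, Z_n$ be a unitary basis of $V^{1,0}$ with dual basis $Z^1, \ldots, Z^n$. Denote by $\HH$ the space of Hermitian $n \times n$ matrices with the inner product $\tr(xy)$, by $I$ the identity matrix and by $e_{jk}$ the matrix units. We identify $x \in \HH$ with the element of $\mathfrak{u}(V)$ that acts on $(1,0)$-forms by $Z^k \mapsto \sqrt{-1}\sum_j x_{jk}Z^j$. This is an isometry $\HH \cong \Lambda^{1,1}_{\R}V$. The trace of an operator on $\HH$ is denoted by $\Tr$.

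We write a self-adjoint operator on $\HH$ as $X = \sum_{\alpha} \lambda_{\alpha} \gamma_{\alpha} \otimes \gamma_{\alpha}$, where $\{\gamma_{\alpha}\}$ is an orthonormal eigenbasis. The complex bilinear extension of $\tr(X(x)y)$ is denoted by $X(x,y)$. Set
\begin{align*}
X_{jklm} = \sum_{\alpha} \lambda_{\alpha} (\gamma_{\alpha})_{jk} (\gamma_{\alpha})_{lm}, \qquad
\tilde{X}(y) = \sum_{\alpha} \lambda_{\alpha} \gamma_{\alpha} y \gamma_{\alpha}, \qquad
K_X = \sum_{\alpha} \lambda_{\alpha} \gamma_{\alpha}^2.
\end{align*}
Then $\tilde{X}$ is self-adjoint and $\tilde{X}_{jklm}=X_{jmlk}$. If $X \geq 0$, then $K_X \geq 0$.

Reading $\gamma_{\alpha} \otimes \gamma_{\alpha}$ as a Kronecker product, we obtain a Hermitian operator $\mathbf{X}$ on $\C^n \otimes \C^n$ which commutes with the flip $F$. We have $\Tr(XY) = \tr(\mathbf{X}\mathbf{Y})$, and $\tilde{X}$ corresponds to $\mathbf{X}F$. Thus $X \mapsto \tilde{X}$ is an isometric involution. We call $X$ \emph{even} if $\tilde{X}=X$ and \emph{odd} if $\tilde{X}=-X$. Equivalently, $\mathbf{X}$ is supported on $\Sym^2\C^n$, respectively on $\Lambda^2\C^n$.

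The even operators are exactly the algebraic K\"ahler curvature operators, and the odd operators are the $\hat{\eta}$ with $\eta \in \Lambda^{2,2}_{\R}V^*$, cf.\ \cite[Section 1]{Wink}. If $R$ is even, then the $R_{jjll}$ are its bisectional curvatures and $K_R=R(I)$ is its Ricci tensor. The Fubini--Study metric has, up to scaling, the curvature operator $R_{FS} = \id + I \otimes I$.

For $x \in \HH$ let $x^{\wedge}(y) = xy+yx$. Then
\begin{align}
\label{TraceWedge}
\Tr(x^{\wedge}X) = 2\tr(xK_X).
\end{align}
If $R$ is even, then so is $x^{\wedge}R+Rx^{\wedge}$, since it corresponds to the anticommutator of $\mathbf{R}$ with $x \otimes I + I \otimes x$. Hence
\begin{align}
\label{OddWedge}
\Tr(\Theta x^{\wedge}R) = 0 \ \text{ if $R$ is even and $\Theta$ is odd.}
\end{align}

Define two symmetric bilinear products of self-adjoint operators by
\begin{align*}
(\gamma \otimes \gamma) \# (\delta \otimes \delta) = \left(\sqrt{-1}\,[\gamma,\delta]\right)^{\otimes 2}, \qquad
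(\gamma \otimes \gamma) \bullet (\delta \otimes \delta) = (\gamma\delta+\delta\gamma)^{\otimes 2}.
\end{align*}
If $X,Y \geq 0$, then $X \# Y \geq 0$ and $X \bullet Y \geq 0$.

\begin{lemma}
\label{Contractions}
For self-adjoint operators $\Phi,X,Y$ on $\HH$ let
\begin{align*}
r_{\Phi} = r_{\Phi}(X,Y) = \Tr(\tilde{\Phi}\tilde{X}\tilde{Y}), \qquad l_{\Phi} = l_{\Phi}(X,Y) = \operatorname{Re}\tr(\mathbf{\Phi}\mathbf{X}\mathbf{Y}).
\end{align*}
Then $\Tr(\Phi(X\#Y)) = 2r_{\Phi}-2l_{\Phi}$ and $\Tr(\Phi(X \bullet Y)) = 2r_{\Phi}+2l_{\Phi}$. Moreover, $r_{\id} = \tr(K_XK_Y)$ and $l_{\id}=\Tr(X\tilde{Y})$. If $\Phi$ is odd and $X$ is even, then $l_{\Phi}=0$.
\end{lemma}
\begin{proof}
By trilinearity let $\Phi = \phi \otimes \phi$, $X = \gamma \otimes \gamma$ and $Y = \delta \otimes \delta$. With $z = \tr(\phi\gamma\delta)$ we have $r_{\Phi}=|z|^2$ and $l_{\Phi}=\operatorname{Re}z^2$, while the two traces are $4(\operatorname{Im}z)^2$ and $4(\operatorname{Re}z)^2$. Summing over an orthonormal basis of $\phi$'s gives $r_{\id}=\tr(\gamma^2\delta^2)$ and $l_{\id}=\tr(\gamma\delta\gamma\delta)$. Finally, $\mathbf{\Phi}\mathbf{X}=0$ if $\Phi$ is odd and $X$ is even.
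\end{proof}

The Thorpe trick of \cite{WinkThorpe,Wink} enters in the following dual form.

\begin{lemma}
\label{Duality}
Let $\varepsilon, c \geq 0$ and let $A$ be self-adjoint. Suppose that
\begin{align*}
\Tr(AX) \geq -\varepsilon\Tr X_+ - c\Tr X_-
\end{align*}
for all even $X$. Then there is a self-adjoint $B$ such that $B-A$ is odd and $-\varepsilon \leq B \leq c$. If equality holds for an even operator $R$, then $BR_+=-\varepsilon R_+$ and $BR_-=cR_-$.
\end{lemma}
\begin{proof}
The function $X \mapsto \varepsilon\Tr X_+ + c\Tr X_-$ is the maximum of $-\Tr(BX)$ over all $-\varepsilon \leq B \leq c$, so it is sublinear. By the Hahn--Banach theorem, the functional $-\Tr(AX)$ on even operators extends to a functional $-\Tr(BX)$ on all self-adjoint operators that is dominated by this function. Then $B-A$ is odd, and $X = \pm x \otimes x$ gives the bounds on $B$. Equality at $R$ means that $\Tr((B+\varepsilon)R_+)+\Tr((c-B)R_-)=0$. Both terms are traces of products of nonnegative operators, so both products vanish.
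\end{proof}

\section{Fibers of holomorphic maps}

\begin{lemma}
\label{MixedCurvature}
Let $R$ be an algebraic K\"ahler curvature operator, $n \geq 2$.
\begin{enumerate}
\item If $R$ is $2m(n-m)$-positive, then $\sum_{j \leq m < l} R_{jjll}>0$ in every unitary basis.
\item If $R$ is $2n$-positive, then its Ricci tensor is $2$-positive.
\end{enumerate}
\end{lemma}
\begin{proof}
If $0 \leq Q \leq \id$ and $\Tr Q = k$, then $\Tr(RQ) \geq \sigma_k$. For (a), let $Q$ be the projection onto the matrices whose diagonal blocks of sizes $m$ and $n-m$ vanish. Then $\Tr Q = 2m(n-m)$ and $\Tr(RQ) = 2\sum_{j \leq m<l}R_{jllj} = 2\sum_{j \leq m<l}R_{jjll}$. For (b), let $Q = \frac{1}{2}\Pi^{\wedge}$, where $\Pi \in \HH$ is a projection of rank two. By \eqref{TraceWedge}, $\Tr Q = 2n$ and $\Tr(RQ)=\tr(\Pi K_R)$.
\end{proof}

Let $S$ be an irreducible subvariety of dimension $m$ in a projective manifold $M$. The tangent spaces of the smooth locus of $S$ define a subset of the Grassmann bundle of $m$-planes in $T_M$. Resolve the singularities of its closure. This gives a projective manifold $\hat{S}$, a birational morphism $\nu \colon \hat{S} \to S$, and a subbundle $\mathcal{T} \subset \nu^*T_M$ of rank $m$ that agrees with $T_S$ on a dense open set. We call $\mathcal{N} = \nu^*T_M/\mathcal{T}$ the normal bundle of $S$.

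\begin{proposition}
\label{NormalDegree}
Let $f \colon M \to Y$ be a morphism from a projective manifold of dimension $n$ to a projective variety. Suppose that $f^{-1}(y)$ has dimension $m$, where $1 \leq m \leq n-1$, and let $S$ be an $m$-dimensional irreducible component of this fiber. Then
\begin{align*}
c_1(\mathcal{N}) \cdot (\nu^*L)^{m-1} \leq 0
\end{align*}
for every ample line bundle $L$ on $M$.
\end{proposition}
\begin{proof}
We first reduce to a curve. We may assume that $L$ is very ample. Choose general sections $s_1, \ldots, s_{m-1}$ of $L$, let $X \subset M$ be their common zero locus, and set $r=n-m$. By Bertini's theorems, $X$ is a manifold of dimension $r+1$, the set $C = S \cap X$ is an irreducible curve, and $\hat{C} = \nu^{-1}(X)$ is its normalization. Moreover, $f^{-1}(y) \cap X$ has dimension one. The intersection number in question is $d = \deg \mathcal{N}|_{\hat{C}}$.

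We claim that $ds_1, \ldots, ds_{m-1}$ are linearly independent on $\mathcal{T}_z$ for every $z \in \hat{C}$. There is nothing to prove for $m=1$. For $m \geq 2$ fix $z \in \hat{S}$. Since $L$ separates $1$-jets, the vanishing of all $s_i$ at $\nu(z)$ imposes $m-1$ conditions, and the dependence of $m-1$ linear forms on $\mathcal{T}_z$ imposes two more. As $m+1>\dim\hat{S}$, a general choice of sections avoids this for all $z$.

It follows that $\nu^*T_X \to \mathcal{N}$ is surjective along $\hat{C}$. Hence $E = \mathcal{N}^*|_{\hat{C}}$ is a subbundle of $\nu^*\Omega_X^1$. At a general point it is the conormal bundle of $C$ in $X$.

Let $\mathcal{J}_t \subset \OO_X$ be the ideal sheaf of functions that vanish to order at least $t$ at a general point of $C$, and thus at every point of $C$. We estimate $\chi(\OO_X/\mathcal{J}_t)$ from both sides.

The $j$-th derivative of a local section of $\mathcal{J}_j$ is a section of $\Sym^j\Omega^1_X$ along $C$. Its pullback to $\hat{C}$ lies in the subbundle $\Sym^jE$ at general points, hence everywhere. This defines an injection
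\begin{align*}
\mathcal{J}_j/\mathcal{J}_{j+1} \longrightarrow \nu_*\Sym^jE
\end{align*}
which is generically an isomorphism, so its cokernel has finite length. The bundle $\Sym^jE$ has rank $\binom{j+r-1}{r-1}$ and degree $-d\binom{j+r-1}{r}$. The Riemann--Roch theorem on $\hat{C}$ therefore gives
\begin{align}
\label{UpperEuler}
\chi(\OO_X/\mathcal{J}_t) \leq \sum_{j<t}\chi(\Sym^jE) = -d\,\frac{t^{r+1}}{(r+1)!} + O(t^r).
\end{align}

For the lower bound, let $h = f|_X$ and let $G$ be the stalk of $R^1h_*\OO_X$ at $y$. The sheaf $R^1h_*\OO_X$ is supported on the set of points over which $h$ has a fiber of positive dimension. This set has dimension at most $\dim X-1=r$, and so does the module $G$. Since $h^{-1}(y)$ is one-dimensional, the theorem on formal functions \cite[Theorem III.11.1]{Hartshorne} shows that $R^2h_*\mathcal{J}_t$ vanishes at $y$. Thus $H^1(X,\OO_X/\mathcal{J}_t)$ is a quotient of $G$. It is annihilated by $\mathfrak{m}_y^t$, because $\mathfrak{m}_y^t\OO_X \subset \mathcal{J}_t$. Consequently,
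\begin{align}
\label{LowerEuler}
-\chi(\OO_X/\mathcal{J}_t) \leq \dim H^1(X,\OO_X/\mathcal{J}_t) \leq \dim_{\C} G/\mathfrak{m}_y^tG = O(t^r).
\end{align}
Comparing \eqref{UpperEuler} and \eqref{LowerEuler} as $t \to \infty$ yields $d \leq 0$.
\end{proof}

\textit{Proof of Theorem \ref{TheoremFibers}.} Since $h^{2,0}(M)=0$, the K\"ahler class $[\omega]$ is a limit of rational K\"ahler classes. By Kodaira's embedding theorem, $M$ is projective and these classes are ample. The given map is algebraic by Chow's theorem. Let $S$ be an $m$-dimensional component of the fiber. Proposition \ref{NormalDegree} and continuity give
\begin{align*}
\int_{\hat{S}} c_1(\mathcal{N}) \wedge \nu^*\omega^{m-1} \leq 0.
\end{align*}
Equip $\mathcal{N}$ with the quotient metric. At a general point of $S$ choose a unitary basis such that $Z_1, \ldots, Z_m$ are tangent to $S$. Curvature does not decrease in holomorphic quotient bundles, so the Chern form satisfies
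\begin{align*}
c_1(\mathcal{N}) \wedge \omega^{m-1} \geq \frac{1}{2\pi m}\sum_{j \leq m<l}R_{jjll}\ \omega^m
\end{align*}
on a dense Zariski open subset of $S$. If $\mathcal{R}$ were $2m(n-m)$-positive along $S$, the integral would be positive by Lemma \ref{MixedCurvature} (a). $\hfill\Box$\vspace{2mm}

\textit{Proof of Theorem \ref{TheoremFano}.} By Lemma \ref{MixedCurvature} (b), the Ricci curvature is $2$-positive. Bochner's theorem \cite{Bochner} gives $h^{2,0}(M)=0$, and in particular $M$ is projective. The scalar curvature is positive as well, so the canonical bundle has negative degree with respect to $[\omega]$ and is not nef.

By the cone and contraction theorems \cite[Theorem 3.7]{KollarMori}, the closed cone of curves of $M$ has an extremal ray, spanned by a curve, on which the canonical class is negative. Moreover, there is a surjective morphism $f \colon M \to Y$ with connected fibers onto a projective variety that contracts exactly the curves whose classes lie on this ray.

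Suppose that $Y$ is not a point. Then $f$ has a fiber of dimension $m$ with $1 \leq m \leq n-1$. Since $2m(n-m) \geq 2n-2$, this contradicts Theorem \ref{TheoremFibers}. Hence $Y$ is a point and all curves lie on one ray. Thus $M$ has Picard number one and the anticanonical bundle is ample. Finally, $b_2(M)$ equals the Picard number because $h^{2,0}(M)=0$. $\hfill\Box$

\section{The Lichnerowicz Laplacian on $(p,q)$-forms}

On the space $\mathcal{F}$ of all complex forms on $V$, consider the operators $a_{j1} = \iota_{Z_j}$ and $a_{j2} = \overline{Z^j} \wedge \cdot\,$. They anticommute with each other and satisfy $a_{j\sigma}a_{k\tau}^*+a_{k\tau}^*a_{j\sigma} = \delta_{jk}\delta_{\sigma\tau}$. For a complex $n \times n$ matrix $x$ and $\sigma=1,2$ set
\begin{align*}
E_{\sigma}(x) = \sum_{j,k}x_{jk}a_{j\sigma}^*a_{k\sigma} - \frac{1}{2}\tr x.
\end{align*}
Then $E_1(x)$ commutes with $E_2(y)$, and
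\begin{align*}
[E_{\sigma}(x),E_{\sigma}(y)] = E_{\sigma}([x,y]), \qquad E_{\sigma}(x)^*=E_{\sigma}(x^*).
\end{align*}
The action of $x \in \HH \cong \mathfrak{u}(V)$ on forms is $\sqrt{-1}\,\Xi(x)$, where $\Xi = E_1+E_2$. By \cite[Proposition 1.6]{PW}, the curvature term $\Ric_L$ associated to $R = \sum\lambda_{\alpha}\gamma_{\alpha}\otimes\gamma_{\alpha}$ is the operator
\begin{align*}
H(R) = \sum_{\alpha}\lambda_{\alpha}\Xi(\gamma_{\alpha})^2.
\end{align*}
If $R$ is even, then $\sum R_{jklm}a_{j\sigma}^*a_{l\sigma}^*a_{k\sigma}a_{m\sigma}=0$ and $R(I)=K_R$. Expanding the square therefore gives $\sum\lambda_{\alpha}E_{\sigma}(\gamma_{\alpha})^2 = \frac{1}{4}\Tr R$, and thus
\begin{align}
\label{Hamiltonian}
H(R) = \frac{1}{2}\Tr R + 2\sum_{\alpha}\lambda_{\alpha}E_1(\gamma_{\alpha})E_2(\gamma_{\alpha}).
\end{align}

The operators $\sum_ja_{j\sigma}^*a_{j\tau}$ generate a unitary action of $U(2)$ on $\mathcal{F}$, which extends the Lefschetz action. It transforms each pair $(a_{j1},a_{j2})$ linearly and commutes with every $\Xi(x)$. By a \emph{state} we mean a nonnegative operator $\rho$ on $\mathcal{F}$ of trace one that commutes with this action. We write $\ev{Q}=\tr(\rho Q)$.

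Given a state, let $W(x,y) = \ev{E_1(x)E_2(y)}$. This form is real on $\HH$. It is symmetric because an element of $U(2)$ exchanges $E_1$ and $E_2$. Define
\begin{align*}
\Phi = W+\tilde{W}, \qquad \Psi = W-\tilde{W}, \qquad A = \tfrac{1}{2}\id+\Phi+3\Psi, \qquad T = \tfrac{1}{2}\id-\Phi+\Psi.
\end{align*}
Thus $\Phi$ is even, $\Psi$ is odd and $W=\frac{1}{2}(\Phi+\Psi)$.

\begin{lemma}
\label{StateLemma}
For every state and all $x \in \HH$,
\begin{align*}
\ev{E_{\sigma}(x)^2} = \tfrac{1}{4}\tr x^2+\Psi(x,x), \quad \ev{\Xi(x)^2}=A(x,x), \quad \ev{(E_1(x)-E_2(x))^2}=T(x,x).
\end{align*}
In particular, $A \geq 0$, $T \geq 0$ and $\ev{H(X)}=\Tr(AX)$. Moreover, $\mathbf{\Phi}+\mathbf{\Psi} \geq -\frac{1}{2}$ on $\C^n\otimes\C^n$.
\end{lemma}
\begin{proof}
We use $a_{j\sigma}^*a_{k\sigma} = \frac{1}{2}\delta_{jk}+E_{\sigma}(e_{jk})$ and $a_{k\sigma}a_{j\sigma}^* = \frac{1}{2}\delta_{jk}-E_{\sigma}(e_{jk})$.

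Let $U = \sum x_{jk}a_{j1}^*a_{k2}$. Under $U(2)$, the operator $E_1(x)-E_2(x)$ is conjugate to $U+U^*$, and $\ev{U^2}=0$ by invariance under the diagonal torus. Furthermore,
\begin{align*}
UU^*+U^*U = \tfrac{1}{2}\tr x^2 - 2\sum x_{jk}x_{lm}E_1(e_{jm})E_2(e_{lk}).
\end{align*}
Hence $\ev{(E_1(x)-E_2(x))^2} = \frac{1}{2}\tr x^2-2\tilde{W}(x,x)=T(x,x)$. The left-hand side also equals $2\ev{E_{\sigma}(x)^2}-2W(x,x)$, and the other two formulas follow.

For $s \in \C^n\otimes\C^n$ let $\Delta = \sum\overline{s_{km}}\,a_{m2}a_{k1}$. Then
\begin{align*}
0 \leq \ev{\Delta^*\Delta+\Delta\Delta^*} = \tfrac{1}{2}|s|^2+2\sum s_{jl}\overline{s_{km}}\,W(e_{jk},e_{lm}) = s^*\left(\tfrac{1}{2}+2\mathbf{W}\right)s,
\end{align*}
which is the last claim.
\end{proof}

The next lemma contains the first two inequalities mentioned in the introduction.

\begin{lemma}
\label{TwoInequalities}
Let $R$ be even, let $\rho$ be a state, and define $\kappa \in \HH$ by
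\begin{align*}
\tr(\kappa x) = -\Tr(\Phi x^{\wedge}R) \ \text{ for all } x \in \HH.
\end{align*}
\begin{enumerate}
\item We have $\tr\kappa^2 \leq \tr K_R^2-\Tr(A(R\#R))$.
\item If $\rho$ is supported on the lowest eigenspace of $H(R)$, then for every $N \geq 0$
\begin{align*}
2r_{\Psi}(R,N)-l_{\Phi}(R,N) \leq \tfrac{1}{2}\tr(\kappa K_N).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{OddWedge}, $\Tr(Wx^{\wedge}R)=-\frac{1}{2}\tr(\kappa x)$.

(a) For $x \in \HH$ set $a_j(x)=\sum_kx_{jk}a_{k1}$. These operators commute with $E_2$, and
\begin{align*}
\sum_ja_j(x)^*a_j(y) = \tfrac{1}{2}\tr(xy)+E_1(xy), \qquad \sum_ja_j(y)a_j(x)^* = \tfrac{1}{2}\tr(xy)-E_1(xy).
\end{align*}
For the cubic operators $C_j = 2\sum_{\alpha}\lambda_{\alpha}a_j(\gamma_{\alpha})E_2(\gamma_{\alpha})$ it follows that
\begin{align*}
\sum_j(C_j^*C_j+C_jC_j^*) = 4\sum_{\alpha}\lambda_{\alpha}^2E_2(\gamma_{\alpha})^2+2\sum_{\alpha,\beta}\lambda_{\alpha}\lambda_{\beta}E_1([\gamma_{\alpha},\gamma_{\beta}])E_2([\gamma_{\alpha},\gamma_{\beta}]).
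\end{align*}
We evaluate $r$ and $l$ at $(R,R)$. Note that $\Tr(\Psi R^2)=-r_{\Psi}$ and $l_{\Psi}=0$. By Lemmas \ref{Contractions} and \ref{StateLemma},
\begin{align*}
\sum_j\ev{C_j^*C_j+C_jC_j^*} & = \Tr R^2+4\Tr(\Psi R^2)-2\Tr(W(R\#R)) \\
& = \Tr R^2-2r_{\Phi}+2l_{\Phi}-6r_{\Psi} = \tr K_R^2-\Tr(A(R\#R)).
\end{align*}
Now put $P_j = C_j+a_j(\kappa)$ and $Q_j = C_j-a_j(\kappa)$. Then
\begin{align*}
0 \leq \sum_j\ev{P_j^*P_j+Q_jQ_j^*} = \sum_j\ev{C_j^*C_j+C_jC_j^*}+\tr\kappa^2+4\Tr(W\kappa^{\wedge}R).
\end{align*}
The last two terms add up to $-\tr\kappa^2$, which proves (a).

(b) Let $\mu$ be the lowest eigenvalue of $H=H(R)$. For $x \in \HH$ let $S=E_1(x)-E_2(x)$ and $D=[x,\cdot\,]$. By \eqref{Hamiltonian},
\begin{align*}
0 \geq -2\ev{S(H-\mu)S} = \ev{[S,[S,H]]} = 4\sum_{\alpha}\lambda_{\alpha}\left(W(D^2\gamma_{\alpha},\gamma_{\alpha})-W(D\gamma_{\alpha},D\gamma_{\alpha})\right).
\end{align*}
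Write $N=\sum_ix_i\otimes x_i$ and sum over $x=x_i$. Since $\sum_i[x_i,[x_i,\cdot\,]] = K_N^{\wedge}-2\tilde{N}$, we obtain, with $r$ and $l$ evaluated at $(R,N)$,
\begin{align*}
0 & \geq \Tr(WK_N^{\wedge}R)-2\Tr(W\tilde{N}R)+\Tr(W(R\#N)) \\
& = -\tfrac{1}{2}\tr(\kappa K_N)-(r_{\Phi}-r_{\Psi})+(r_{\Phi}-l_{\Phi}+r_{\Psi}). \qedhere
\end{align*}
\end{proof}

\begin{proposition}
\label{Extremal}
Let $c_0 \geq 2$ and suppose that $H(X) \geq -c_0\Tr X_-$ fails for some even $X$. Then there are $\varepsilon>0$, an even operator $R \neq 0$ and a state such that $P=R_+$ and $N=R_-$ satisfy
\begin{align*}
4\varepsilon\tr(K_P+K_N)^2+2(c_0-2)\left(\tr(K_PK_N)+\Tr N^2+(2c_0-1)\tr K_N^2\right) \leq \Tr(A(N\#N)).
\end{align*}
\end{proposition}
\begin{proof}
Let $\varepsilon$ be the maximum of $-\lambda_{\min}(H(X))-c_0\Tr X_-$ over the compact set of even $X$ with $\Tr X_++\Tr X_-=1$. By assumption, $\varepsilon>0$. Let $R=P-N$ be a maximizer, and let $\rho$ be the normalized projection onto the lowest eigenspace of $H(R)$. This is a state. Set $c=c_0+\varepsilon$ and $b=c_0+2\varepsilon$. For all even $X$,
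\begin{align*}
\Tr(AX) \geq \lambda_{\min}(H(X)) \geq -\varepsilon\Tr X_+-c\Tr X_-,
\end{align*}
with equality for $X=R$. Lemma \ref{Duality} provides $B=\frac{1}{2}\id+\Phi+\Theta$ with $\Theta$ odd and
\begin{align}
\label{KKT}
-\varepsilon \leq B \leq c, \qquad BR=-\varepsilon P-cN=-\varepsilon R-bN.
\end{align}
By \eqref{TraceWedge} and \eqref{OddWedge}, $\Tr(\Phi x^{\wedge}R) = \Tr(x^{\wedge}BR)-\tr(xK_R)$. Hence
\begin{align}
\label{Kappa}
\kappa = (1+2\varepsilon)K_R+2bK_N = K_R+2(\varepsilon K_P+cK_N).
\end{align}

Abbreviate $k_{XY}=\tr(K_XK_Y)$ and $u_{XY}=\Tr(X\tilde{Y})$. Note that $k_{PP},k_{PN},k_{NN} \geq 0$. Since $R$ is even and $PN=0$,
\begin{align}
\label{Orthogonality}
u_{RN}=\Tr(RN)=-\Tr N^2.
\end{align}
From now on, $r$ and $l$ are evaluated at $(R,N)$. In particular, $l_{\Psi}=l_{\Theta}=0$.

We first use the bounds on $B$. Computing $\Tr(BR\tilde{N})$ from \eqref{KKT} gives
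\begin{align*}
\tfrac{1}{2}u_{RN}+r_{\Phi}-r_{\Theta} = -\varepsilon u_{RN}-bu_{NN}.
\end{align*}
We eliminate $r_{\Theta}$ from the formula in Lemma \ref{Contractions} and obtain
\begin{align*}
\Tr(B(R\bullet N)) = k_{RN}+(2+2\varepsilon)u_{RN}+2bu_{NN}+4r_{\Phi}+2l_{\Phi}.
\end{align*}
On the other hand, $R\bullet N=P\bullet N-N\bullet N$ is a difference of nonnegative operators. Therefore
\begin{align*}
\Tr(B(R\bullet N)) \leq c\Tr(P\bullet N)+\varepsilon\Tr(N\bullet N) = 2c(k_{RN}+u_{RN})+2b(k_{NN}+u_{NN}).
\end{align*}
It follows that
\begin{align}
\label{FromB}
2r_{\Phi}+l_{\Phi} \leq \left(c-\tfrac{1}{2}\right)k_{RN}+(c_0-1)u_{RN}+bk_{NN}.
\end{align}
Lemma \ref{TwoInequalities} (b) and \eqref{Kappa} give
\begin{align}
\label{FromStability}
2r_{\Psi}-l_{\Phi} \leq \left(\tfrac{1}{2}+\varepsilon\right)k_{RN}+bk_{NN}.
\end{align}
These are exactly the combinations that occur in
\begin{align*}
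\Tr(A(R\#N)) = k_{RN}-u_{RN}+(2r_{\Phi}+l_{\Phi})+3(2r_{\Psi}-l_{\Phi}).
\end{align*}
Inserting \eqref{Orthogonality}--\eqref{FromStability} and $k_{RN}=k_{PN}-k_{NN}$, we find
\begin{align}
\label{UpperMixed}
\Tr(A(R\#N)) \leq (c_0+2+4\varepsilon)k_{PN}-(c_0-2)\Tr N^2+(3c_0-2+4\varepsilon)k_{NN}.
\end{align}

Finally, $\Tr(A(P\#P)) \geq 0$ and $P=R+N$. Thus Lemma \ref{TwoInequalities} (a) and \eqref{Kappa} imply
\begin{align*}
2\Tr(A(R\#N)) & +\Tr(A(N\#N)) \geq -\Tr(A(R\#R)) \geq \tr\kappa^2-\tr K_R^2 \\
& = 4\tr\big((\varepsilon K_P+cK_N)((1+\varepsilon)K_P+(c-1)K_N)\big) \\
& \geq 4\varepsilon k_{PP}+4c_0(1+2\varepsilon)k_{PN}+4\big(c_0(c_0-1)+(2c_0-1)\varepsilon\big)k_{NN}.
\end{align*}
Subtracting twice \eqref{UpperMixed} shows that $\Tr(A(N\#N))$ is at least
\begin{align*}
4\varepsilon\big(k_{PP}+2(c_0-1)k_{PN}+(2c_0-3)k_{NN}\big)+2(c_0-2)\big(k_{PN}+\Tr N^2+(2c_0-1)k_{NN}\big).
\end{align*}
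As $c_0 \geq 2$, the claim follows.
\end{proof}

\begin{lemma}
\label{CommutatorBound}
For every state and every self-adjoint $N$,
\begin{align*}
\Tr(A(N\#N)) \leq \tr K_N^2+4\Tr N^2-2\Tr(N\tilde{N}).
\end{align*}
\end{lemma}
\begin{proof}
Let $v=\Tr N^2$ and $u=\Tr(N\tilde{N})$. With $r$ and $l$ evaluated at $(N,N)$,
\begin{align*}
\Tr(A(N\#N)) = \tr K_N^2-u+2(r_{\Phi}+3r_{\Psi})-2(l_{\Phi}+3l_{\Psi}).
\end{align*}
Since $A+3T=2\id-2\Phi+6\Psi$ is nonnegative,
\begin{align*}
0 \leq \Tr((A+3T)\tilde{N}^2) = 2v-2(r_{\Phi}+3r_{\Psi}).
\end{align*}
By Lemma \ref{StateLemma}, $\mathbf{\Phi} \geq -\frac{1}{4}(1+F)$ and $\mathbf{\Psi} \geq -\frac{1}{4}(1-F)$. Hence
\begin{align*}
l_{\Phi}+3l_{\Psi} = \tr\big((\mathbf{\Phi}+3\mathbf{\Psi})\mathbf{N}^2\big) \geq -v+\tfrac{1}{2}u.
\end{align*}
Combining the three formulas proves the lemma.
\end{proof}

\textit{Proof of Theorem \ref{TheoremWeitzenboeck}.} Suppose that the estimate fails, and apply Proposition \ref{Extremal} with $c_0=3$. Since $K_P+K_N \neq 0$, we get
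\begin{align*}
\Tr(A(N\#N)) > 2k_{PN}+2\Tr N^2+10k_{NN}.
\end{align*}
By \eqref{Orthogonality}, $u_{PN}=u_{NN}-\Tr N^2$. Moreover, $2(k_{PN}+u_{PN})=\Tr(P\bullet N) \geq 0$. Hence $\Tr N^2-u_{NN} \leq k_{PN}$, and Lemma \ref{CommutatorBound} gives
\begin{align*}
\Tr(A(N\#N)) \leq 2k_{PN}+2\Tr N^2+k_{NN},
\end{align*}
a contradiction.

Since $g(\Ric_L(\varphi),\overline{\varphi})=\Tr(\mathcal{A}_{\varphi}\mathcal{R})$, the second statement follows from the first by Lemma \ref{Duality} with $\varepsilon=0$ and $c=3|\varphi|^2$. The converse is immediate from $\Tr(\hat{\eta}\mathcal{R})=0$. $\hfill\Box$

\begin{remark}
For $c_0=2$, Proposition \ref{Extremal} reads $4\varepsilon\tr(K_P+K_N)^2 \leq \Tr(A(N\#N))$. The right-hand side vanishes if the eigenvectors of $R$ with negative eigenvalue commute. Thus these commutators are the only obstacle to the constant $2$ in the above argument.
\end{remark}

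\textit{Proof of Theorem \ref{TheoremVanishing}.} Let $\varphi$ be a primitive $(p,q)$-form. By \cite[Proposition 3.2]{PW},
\begin{align*}
\Tr\mathcal{A}_{\varphi} = \big(2pq+(p+q)(n+1-p-q)\big)|\varphi|^2,
\end{align*}
and $\Xi(I)\varphi=(p-q)\varphi$. Therefore $\Tr(\mathcal{A}_{\varphi}R_{FS})=C_{p,q}|\varphi|^2$.

Suppose that $\sigma_k \geq 0$ and set $\lambda=\lambda_{\floor{k}+1}$. Then $\lambda \geq 0$ and $\Tr(\mathcal{R}-\lambda\id)_-=k\lambda-\sigma_k$. The operator
\begin{align*}
\mathcal{R}'=\mathcal{R}-\lambda R_{FS}=(\mathcal{R}-\lambda\id)-\lambda I\otimes I
\end{align*}
is an algebraic K\"ahler curvature operator with $\Tr\mathcal{R}'_- \leq (k+n)\lambda-\sigma_k$. Applying Theorem \ref{TheoremWeitzenboeck} to $\mathcal{R}'$ yields
\begin{align*}
g(\Ric_L(\varphi),\overline{\varphi}) \geq \big(\lambda C_{p,q}-3(k+n)\lambda+3\sigma_k\big)|\varphi|^2 = 3\sigma_k|\varphi|^2.
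\end{align*}
If $\varphi$ is harmonic, the Bochner formula gives
\begin{align*}
0 = \int_M\left(|\nabla\varphi|^2+g(\Ric_L(\varphi),\overline{\varphi})\right) \geq \int_M\left(|\nabla\varphi|^2+3\sigma_k|\varphi|^2\right).
\end{align*}
Both (a) and (b) follow. $\hfill\Box$\vspace{2mm}

\textit{Proof of the Corollary.} By Theorem \ref{TheoremFano} and Kodaira vanishing, $h^{p,0}=0$ for $p \geq 1$ and $h^{1,1}=1$. If $10 \leq d=p+q \leq n$, then
\begin{align*}
C_{p,q} \geq d(n+1)-\tfrac{1}{2}d^2 \geq 10n-40 \geq 9n-6,
\end{align*}
where the last step uses $n \geq 34$. Thus $\frac{1}{3}C_{p,q}-n \geq 2n-2$ and Theorem \ref{TheoremVanishing} applies. $\hfill\Box$

\section{Examples}

Example \ref{ExampleProducts} shows that Theorems \ref{TheoremFano} and \ref{TheoremFibers} are optimal. Examples \ref{ExampleBochner} and \ref{ExampleRicci} show that the conclusions of Theorem \ref{TheoremFano} cannot be read off from the pointwise curvature terms.

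\begin{example}
\label{ExampleProducts}
Equip $\CP^m\times\CP^{n-m}$ with a product of Fubini--Study metrics. Its K\"ahler curvature operator is positive definite on $\mathfrak{u}(m)\oplus\mathfrak{u}(n-m)$ and vanishes on the orthogonal complement, which has dimension $2m(n-m)$. Hence it is $k$-positive if and only if $k>2m(n-m)$. This manifold has $b_2=2$, and its second projection has fibers of dimension $m$.
\end{example}

\begin{example}
\label{ExampleBochner}
This is an explicit form of the case $p=q=1$ of \cite[Example 4.1]{Wink}. Let $x=e_{11}-e_{22}$, $y=e_{12}+e_{21}$ and
\begin{align*}
R_0=\tfrac{1}{2}(x\otimes x-y\otimes y), \qquad \varphi=\tfrac{1}{\sqrt{2}}\left(Z^1\wedge\overline{Z^1}-Z^2\wedge\overline{Z^2}\right).
\end{align*}
Then $R_0$ is even and its nonzero eigenvalues are $\pm1$. The form $\varphi$ is primitive with $|\varphi|=1$, $\Xi(x)\varphi=0$ and $|\Xi(y)\varphi|^2=4$. Thus $\Tr(\mathcal{A}_{\varphi}R_0)=-2$, and the constant in Theorem \ref{TheoremWeitzenboeck} cannot be less than $2$.

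For $t>0$, the operator $R_{FS}+tR_0$ has the eigenvalue $1-t$, and all other eigenvalues are at least $1$. Its curvature term on $\varphi$ is $2n-2t$. For $n<t<k$ it is therefore $k$-positive, although $g(\Ric_L(\varphi),\overline{\varphi})<0$.
\end{example}

\begin{example}
\label{ExampleRicci}
The even operator $R_t=R_{FS}-t\,e_{11}\otimes e_{11}$ has Ricci curvature $n+1-t$ in the direction $Z_1$. For $t>0$, the operator $R_t-\id$ has exactly one negative eigenvalue, namely the negative root of
\begin{align*}
\mu^2-(n-t)\mu-t(n-1).
\end{align*}
For $t=n+1$ this root is larger than $-(n+1)$. So for $t$ slightly larger than $n+1$, the operator $R_t$ is $(n+1)$-positive and has a direction of negative Ricci curvature. If $n \geq 3$, it is in particular $(2n-2)$-positive.
\end{example}

\end{document}
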